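\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\la}{\lambda}
\newcommand{\T}{\otimes}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{Zhu's algebras, $C_2$-algebras and chains in a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Feigin, E.~Feigin and Littelmann proved that Zhu's algebra and the
$C_2$-algebra of $\msl_n$ at a non-negative integer level are isomorphic
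$\msl_n$-modules, and established the Gaberdiel--Gannon formula for the graded
pieces of the $C_2$-algebra. We obtain both results at once from one
straightening lemma and the Robinson--Schensted--Knuth correspondence.
The argument also gives a monomial basis of both algebras.
\end{abstract}

\maketitle

\section*{Introduction}
Zhu \cite{Z} attached two algebras to a vertex operator algebra. One is
associative and governs the irreducible modules. The other, the $C_2$-algebra,
is commutative and graded, and maps onto the associated graded of the first.
This map can have a kernel, as it does for the affine vertex algebra of type
$E_8$ at level one \cite{GG}.

For $\msl_n$ at level $k$ we denote the two algebras by $A(k)$ and
$A_{[2]}(k)$. Gaberdiel and Gannon \cite{GG} showed that their dimensions agree
when $n=2$ or $k=1$, and conjectured a formula for the graded $\msl_n$-module
$A_{[2]}(k)$ in general. The equality of dimensions and the formula were proved
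for all $n$ and $k$ by B.~Feigin, E.~Feigin and Littelmann \cite{FFL}. The
symplectic case followed in \cite{FL}. More recently, Song and Zeng \cite{SZ}
showed that the kernel vanishes for every classically free vertex algebra, and
Kanade \cite{Ka} proved classical freeness for $\msl_n$ at level one.

The proof in \cite{FFL} has two stages. First $A_{[2]}(k)$ is degenerated to an
auxiliary algebra with an action of $GL_{n-1}\times GL_{n-1}$. The dimension of
that algebra is estimated using the decompositions of three further quotient
algebras, the Pieri rule and Gelfand--Tsetlin branching. Then the grading is
recovered from a filtration on a representation of $\gl_{2n}$, described
through an abelian radical.

Our proof works directly in $A_{[2]}(k)$. We label a basis of $\msl_n$ by the
cells of an $n\times n$ square with the upper left cell removed. In
$A_{[2]}(k)$ the $(k+1)$-st power of a traceless matrix of rank one is zero.
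One coefficient of this identity, together with the rearrangement inequality,
rewrites any product of $k+1$ basis elements lying on a chain in terms of lower
monomials. So the monomials containing no such chain span. The
Robinson--Schensted--Knuth (RSK) correspondence computes their character, which
is precisely the Gaberdiel--Gannon formula, and their total number is
$\dim A(k)$. Hence they form a basis, and both results follow.

Several of the ideas have earlier sources. As in \cite{FFL}, we bound
$\dim A_{[2]}(k)$ from above by means of top terms of relations and compare the
bound with Zhu's algebra. Leading terms of the relations generated by
$e_\theta^{k+1}$ were studied by Meurman and Primc \cite{MP} for affine
$\msl_2$, and are the basis of \cite{Ka}. For $\gl_n$, where there is no trace
condition, our chain condition is the one defining the
Feigin--Fourier--Littelmann basis \cite{FFoL} of the $\gl_{2n}$-module
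$V(k\omega_n)$. Counting standard monomials by RSK is a method of Sturmfels
\cite{St}; see \cite{OR}, \cite{PSS} for recent uses with weakly increasing
chains. What we add is that the trace condition can be absorbed by the smallest
cell of the square (Lemma \ref{straight}), and that deleting this cell produces
the negative term in the Gaberdiel--Gannon formula (Lemma \ref{count}).

Here is the plan of the paper.

Section 1 contains the definitions, the statement of the theorem and the
straightening lemma.

In Section 2 we count the spanning monomials and finish the proof.

In Section 3, which is not needed for the theorem, we recover the form of the
result given in \cite{FFL} in terms of $V(k\omega_n)$.

\section{The two algebras in type $A$}
\subsection{Definitions and the main theorem}
We work over $\C$ and fix $n\ge 2$ and $k\ge 0$. Let $\g=\msl_n$, let $E_{i,j}$
be the matrix units, and let $e_\theta=E_{1,n}$. Write
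$V_{k+1}\subset S^{k+1}(\g)$ for the submodule generated by $e_\theta^{k+1}$
under the adjoint action. We take the standard presentations (see \cite{FZ},
\cite{GG}, \cite{FFL}) as definitions:
\[
A(k)=\U(\g)/\langle e_\theta^{k+1}\rangle,\qquad
A_{[2]}(k)=S(\g)/\langle V_{k+1}\rangle=\bigoplus_{m\ge 0}A_{[2]}^m(k).
\]
The first ideal is two-sided, $m$ is the degree, and $\g$ acts on both algebras
by the adjoint action.

All partitions $\la$ below have at most $n$ parts. Let $V(\la)$ be the
irreducible $\gl_n$-module of highest weight $\la$. Its character is the Schur
polynomial $s_\la(z)$, where $z=(z_1,\dots,z_n)$. Define $\g$-modules
\[
W^m(k)=\bigoplus_{|\la|=m,\ \la_1\le k}V(\la)\T V(\la)^*,
\]
with $W^m(k)=0$ if $m<0$ or $k<0$.

\begin{thm}[\cite{FFL}]\label{main}
There are isomorphisms of $\msl_n$-modules
\begin{enumerate}
\item[(i)] $A_{[2]}(k)\simeq A(k)$;
\item[(ii)] $A^m_{[2]}(k)\oplus W^{m-1}(k-1)\simeq W^m(k)$ for all $m\ge 0$.
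\end{enumerate}
\end{thm}

Part (ii) is the Gaberdiel--Gannon conjecture, usually written as
$A^m_{[2]}(k)\simeq W^m(k)/W^{m-1}(k-1)$.

We begin with the easy and well-known inequalities. Put
\[
N(k)=\sum_{\la_1=k}(\dim V(\la))^2,
\]
and give $A(k)$ the filtration induced by the PBW filtration of $\U(\g)$.

\begin{lem}\label{lower}
There is a surjection $A_{[2]}(k)\to\gr A(k)$ of graded algebras and of
$\g$-modules. Moreover, $\dim A(k)\ge N(k)$.
\end{lem}
\begin{proof}
The associated graded of the ideal $\langle e_\theta^{k+1}\rangle\subset\U(\g)$
is a $\g$-stable ideal of $S(\g)$ containing $e_\theta^{k+1}$. It therefore
contains $V_{k+1}$, which gives the surjection.

The modules $V(\la)$ with $\la_1=k$ are irreducible and pairwise non-isomorphic
over $\g$. By the density theorem, $\U(\g)$ maps onto
$\bigoplus_{\la_1=k}\End V(\la)$. Every weight $\mu$ of such a module has
$0\le\mu_1\le k$, and $e_\theta$ raises $\mu_1$ by one. So $e_\theta^{k+1}$
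acts as zero and the map factors through $A(k)$.
\end{proof}

\subsection{Straightening}
Order the square $\Pi=\{1,\dots,n\}^2$ by setting $(i,j)\le(i',j')$ if
$i\le i'$ and $j\le j'$. A \emph{chain} is a multiset of pairwise comparable
elements of $\Pi$. For a finite multiset $M$ of elements of $\Pi$, let $|M|$ be
its size and let $\ell(M)$ be the largest size of a chain contained in $M$.
Sizes, as well as sums and products over $M$, always take multiplicities into
account.

\begin{dfn}
The multiset $M$ is \emph{admissible} if $(1,1)\notin M$ and $\ell(M)\le k$.
\end{dfn}

Put
\[
x_{i,j}=E_{i,j}-\delta_{i,j}E_{1,1},\qquad
x^M=\prod_{(i,j)\in M}x_{i,j},\qquad
\hgt(M)=\sum_{(i,j)\in M}ij .
\]
Then $x_{1,1}=0$ and the other $x_{i,j}$ form a basis of $\g$. Thus the $x^M$
with $(1,1)\notin M$ form a basis of $S(\g)$. We call $\hgt(M)$ the
\emph{height} of $M$.

\begin{lem}\label{straight}
Let $K$ be a chain of size $k+1$ with $(1,1)\notin K$. Then in $A_{[2]}(k)$ the
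monomial $x^K$ is a linear combination of monomials $x^M$ with $|M|=k+1$ and
$\hgt(M)<\hgt(K)$.
\end{lem}
\begin{proof}
Take variables $u_1,\dots,u_n,v_1,\dots,v_n$, and put
$q=u_1v_1+\dots+u_nv_n$ and $y^M=\prod_{(i,j)\in M}u_iv_j$. Consider the
following polynomial with coefficients in $A_{[2]}(k)$:
\[
F=\Big(\sum_{i,j}u_iv_j\,x_{i,j}\Big)^{k+1}=\sum_{|M|=k+1}c_M\,x^My^M .
\]
Here the $c_M>0$ are multinomial coefficients. At a point of the quadric $q=0$,
the sum in parentheses is the matrix $(u_iv_j)$, which has trace zero and rank
at most one. It is zero or $SL_n$-conjugate to $e_\theta$, so its $(k+1)$-st
power in $S(\g)$ lies in $V_{k+1}$. Thus $F$ vanishes on the quadric. Since $q$
is irreducible, $q$ divides $F$.

Let $\rho$ be the operator of taking the remainder modulo $q$. It is the linear
map given by
\[
\rho\big((u_1v_1)^s\,p\big)=(-u_2v_2-\dots-u_nv_n)^s\,p
\]
for $s\ge0$ and monomials $p$ not divisible by $u_1v_1$. It kills the multiples
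of $q$, and so
\begin{equation}\label{rel}
\sum_{|M|=k+1}c_M\,x^M\rho(y^M)=0 .
\end{equation}
We claim that the coefficient of $y^K$ in \eqref{rel} is the required relation.

Write $K=\{(i_0,j_0)\le\dots\le(i_k,j_k)\}$. Since $(i_0,j_0)\ne(1,1)$, either
all $i_t$ or all $j_t$ exceed $1$. Hence $\rho(y^K)=y^K$, and the term $M=K$
contributes $c_Kx^K$.

Now let $M$ be any multiset such that $y^K$ occurs in $\rho(y^M)$. The operator
$\rho$ can only raise the indices of the variables. So we can list $M$ as
$(a_0,b_0),\dots,(a_k,b_k)$ in such a way that $a_t\le i_t$ and
$b_t\le j_{\sigma(t)}$ for all $t$, for some permutation $\sigma$. By the
rearrangement inequality,
\[
\hgt(M)=\sum_t a_tb_t\le\sum_t i_tj_{\sigma(t)}\le\sum_t i_tj_t=\hgt(K).
\]
Suppose that both inequalities are equalities. The first gives
$(a_t,b_t)=(i_t,j_{\sigma(t)})$ for all $t$. The second shows that we never
have $a_s<a_t$ and $b_s>b_t$, since exchanging $b_s$ and $b_t$ would then
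increase a sum which is already maximal. So $M$ is a chain with the same first
coordinates and the same second coordinates as $K$. This means $M=K$.
\end{proof}

\begin{cor}\label{span}
The monomials $x^M$ with $M$ admissible span $A_{[2]}(k)$.
\end{cor}
\begin{proof}
If $(1,1)\in M$, then $x^M=0$. Any other non-admissible $M$ contains a chain
$K$ as in Lemma \ref{straight}. Applying the lemma to the factor $x^K$
expresses $x^M$ through monomials of smaller height, and we conclude by
induction on the height.
\end{proof}

\begin{rem}
For $n=2$ the elements $x_{1,2},x_{2,1},x_{2,2}$ are the usual $e,f,-h$. The
admissible monomials are $\pm e^ah^bf^c$ with $a+b\le k$ and $b+c\le k$. For
$k=1$ and $K=\{(2,2),(2,2)\}$, the relation produced by the lemma is $h^2=2ef$.
\end{rem}

\section{The graded character}
\subsection{Counting admissible monomials}
We use the RSK correspondence in the following textbook form.

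\begin{thm}[Knuth \cite{Kn}, Schensted \cite{Sch}; see
{\cite[\S\S3.1, 4.1]{Fu}}]\label{rsk}
There is a bijection from finite multisets $M$ of elements of $\Pi$ to pairs
$(P,Q)$ of semistandard tableaux of a common shape $\la$ with entries in
$\{1,\dots,n\}$. The entries of $Q$ are the first coordinates of the elements
of $M$, the entries of $P$ are their second coordinates, and $\la_1=\ell(M)$.
\end{thm}

To match this with the usual wording, list $M$ in lexicographic order and read
off the second coordinates. The tableau $P$ is obtained by row insertion of
this word, and $\la_1$ is the length of its longest weakly increasing
subsequence. The weakly increasing subsequences are exactly the chains in $M$.

The monomial $x^M$ is a weight vector for the diagonal torus, with character
$z^M=\prod_{(i,j)\in M}z_i/z_j$.

\begin{lem}\label{count}
For every $m\ge0$,
\[
\sum_{M\text{ admissible},\ |M|=m}z^M=\ch W^m(k)-\ch W^{m-1}(k-1).
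\]
The total number of admissible multisets is $N(k)$.
\end{lem}
\begin{proof}
By Theorem \ref{rsk} and the tableau formula for Schur polynomials,
\begin{equation}\label{all}
\sum_{|M|=m,\ \ell(M)\le k}z^M
=\sum_{|\la|=m,\ \la_1\le k}s_\la(z)s_\la(z^{-1})=\ch W^m(k).
\end{equation}
The cell $(1,1)$ is comparable with every cell. Removing one copy of it from
$M$ therefore lowers both $|M|$ and $\ell(M)$ by exactly one, and it does not
change $z^M$. So the terms of \eqref{all} with $(1,1)\in M$ add up to
$\ch W^{m-1}(k-1)$. This proves the formula. Setting $z_i=1$ and summing over
$m$, we get
\[
\sum_{\la_1\le k}(\dim V(\la))^2-\sum_{\la_1\le k-1}(\dim V(\la))^2=N(k).
\qedhere
\]
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{span} and Lemmas \ref{count} and \ref{lower} give
\[
N(k)\ge\dim A_{[2]}(k)\ge\dim A(k)\ge N(k),
\]
so equality holds throughout. Hence $A_{[2]}(k)\to\gr A(k)$ is an isomorphism.
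By complete reducibility $\gr A(k)\simeq A(k)$ as $\g$-modules, and (i)
follows. The equality also shows that the admissible monomials are a basis of
$A_{[2]}(k)$. They are homogeneous weight vectors, so Lemma \ref{count}
computes the character of $A^m_{[2]}(k)$. A finite-dimensional $\g$-module is
determined by its character, and (ii) follows.
\end{proof}

The proof gives a little more.

\begin{cor}
The monomials $x^M$ with $M$ admissible form a basis of $A_{[2]}(k)$. The same
products taken in $\U(\g)$, with the factors of each in any chosen order, form
a basis of $A(k)$.
\end{cor}

\begin{rem}
It also follows that $A(k)\simeq\bigoplus_{\la_1=k}\End V(\la)$. By adding
columns of length $n$, one sees that each dominant weight of $\msl_n$ of level
at most $k$ comes from exactly one partition with $\la_1=k$. So this is the
Frenkel--Zhu decomposition \cite{FZ}, which we did not have to assume.
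\end{rem}

\section{The module $V(k\omega_n)$}
Let $V=\C^n$ and identify $\gl_n$ with $V\T V^*$. Following \cite{FFL},
consider the graded algebra
\[
C(k)=S(V\T V^*)/\langle S^{k+1}(V)\T S^{k+1}(V^*)\rangle
=\bigoplus_{m\ge0}C^m(k).
\]
Let $V(k\omega_n)$ be the irreducible $\gl_{2n}$-module of highest weight
$(k^n)$. We regard it as a $\g$-module through the embedding
$a\mapsto\operatorname{diag}(a,a)$. The next lemma is classical (see \cite{DEP}
and \cite[\S3.3]{FFL}), and we prove it for completeness.

\begin{lem}\label{gl}
As $\g$-modules, $C^m(k)\simeq W^m(k)$ and
$V(k\omega_n)\simeq\bigoplus_m W^m(k)$.
\end{lem}
\begin{proof}
In $C(k)$ we have $(\sum u_iv_jE_{i,j})^{k+1}=0$ for all $u$ and $v$. The
proofs of Lemma \ref{straight} and Corollary \ref{span} therefore apply with
$E_{i,j}$ in place of $x_{i,j}$, with the identity in place of $\rho$, and with
the cell $(1,1)$ allowed. So $C(k)$ is spanned by the monomials indexed by $M$
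with $\ell(M)\le k$, and \eqref{all} gives $\dim C^m(k)\le\dim W^m(k)$.

By the Cauchy formula,
$S^m(V\T V^*)=\bigoplus_{|\la|=m}V(\la)\T V(\la)^*$. As a module over the copy
of $\gl_n$ acting on $V$, the defining ideal of $C(k)$ is a quotient of a sum
of modules $S^{k+1}(V)\T V(\mu)$. By the Pieri rule all its constituents have
$\la_1>k$. So $W^m(k)$ embeds in $C^m(k)$, and the first claim follows.

The character of $V(k\omega_n)$ is
\[
s_{(k^n)}(z,z)=\sum_{\la_1\le k}s_\la(z)\,s_{(k^n)/\la}(z).
\]
Rotating the skew diagram by $180^\circ$ gives
\[
s_{(k^n)/\la}(z)=s_{(k-\la_n,\dots,k-\la_1)}(z)
=(z_1\cdots z_n)^k s_\la(z^{-1}).
\]
Since $z_1\cdots z_n=1$ on the torus of $SL_n$, this proves the second claim.
\end{proof}

\begin{cor}[\cite{FFL}]
As $\msl_n$-modules,
\[
C^m(k)\simeq\bigoplus_{i=0}^{\min(m,k)}A_{[2]}^{m-i}(k-i),\qquad
V(k\omega_n)\simeq C(k)\simeq\bigoplus_{i=0}^kA_{[2]}(i).
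\]
\end{cor}
\begin{proof}
Apply Theorem \ref{main}(ii) repeatedly, until the degree or the level becomes
negative. This identifies the first direct sum with $W^m(k)$. Now use Lemma
\ref{gl}, and sum over $m$ for the second statement.
\end{proof}

\end{document}
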